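# Adjoint groups over $\mathbb Q(X)$ and finiteness of R-equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be the function field of a curve over a number field. We prove that $G(F)/R$ is finite for every adjoint classical group $G$ over $F$. We also prove that $G(F)/R=(1)$ for all adjoint groups of type $C_n$, and for those of types ${}^2A_{2n-1}$ and ${}^1D_n$ whose discriminant algebra, respectively one Clifford component, is split.

## 1. Introduction

Let $F$ be a field finitely generated over $\mathbb Q$ and $G$ a connected reductive group over $F$. It is a long-standing question whether the group $G(F)/R$ of R-equivalence classes is finite (see §7, [CT] and §6, [T]). Finiteness is known for tori, by Colliot-Thélène and Sansuc [CS], and over number fields, by Gille [G]. In this paper we settle the question for adjoint classical groups when $F$ has transcendence degree one. Our main results are the following.

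**Theorem 1.1.** *Let $F$ be the function field of a curve over a number field, and $G$ a semisimple adjoint group of classical type over $F$ (trialitarian $D_4$ excluded). Then $G(F)/R$ is finite.*

**Theorem 1.2.** *Let $F$ be as above and $G$ an absolutely simple adjoint group over $F$. Then $G(F)/R=(1)$ in each of the following cases:*

1. *$G$ is of type ${}^2A_{2n-1}$ and its discriminant algebra is split;*
2. *$G$ is of type $C_n$;*
3. *$G$ is of type ${}^1D_n$ and one component of its Clifford algebra is split.*

**Remark 1.3.** Finiteness cannot be improved to triviality in Theorem 1.1. Over every such $F$ there is an adjoint group of type $D_3$ with $G(F)/R\ne(1)$, by Archita and Becher [AB2].

The field $F$ may be real, and nothing is assumed about the index or the ramification of the underlying algebras.

The closest earlier results for adjoint groups are vanishing theorems. Fields of virtual cohomological dimension $2$ are treated in [KP] and [AP], whereas $F$ has virtual cohomological dimension $3$. Preeti and Soman ([PS1], [PS2]) proved analogues of Theorem 1.2 over function fields of $p$-adic curves, $p\neq2$, with restrictions on the rank or the index in types $A$ and $D$. Archita and Becher [AB1] proved cases 2 and 3 for fields over which every $9$-dimensional quadratic form is isotropic. They also treat type ${}^1D_n$ when $I^4=0$ and both Clifford components have index at most $2$.

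As in (Proposition 4.1 and Theorem 5.1, [PS2]), we simplify the algebra with involution over finite extensions and take norms back to $F$. The main task is to produce enough norms without a bound on the index. We use Kato's Hasse principle, together with infinite towers of the kind used by Izquierdo and Lucchini Arteche [IL].

The table records what is now known for adjoint classical groups over $F$.

| Type of $G$ | $G(F)/R$ |
|---|---|
| ${}^1A_n$, ${}^2A_{2n}$, $B_n$ | trivial (§2, [M]) |
| ${}^2A_{2n-1}$ | finite; trivial if the discriminant algebra is split (§7) |
| $C_n$ | trivial ([M] for $n$ odd; §8) |
| ${}^1D_n$ | finite; trivial if a Clifford component is split (§9) |
| ${}^2D_n$ | finite (§9); can be non-trivial [AB2] |

We do not treat other isogeny classes, exceptional groups, or fields of higher transcendence degree.

## 2. Preliminaries

### 2.1 Notation

From now on $F=k(C)$, where $C$ is a smooth, projective, geometrically integral curve over a number field $k$. Every statement about $F$ also applies to its finite extensions. We write $H^j(F)=H^j(F,\mathbb Z/2)$.

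The completion of $F$ at a closed point $z$ of $C$ is $F_z$, and the henselization at a valuation $w$ is $F_w^h$. Let $\mathcal V(F)$ be the set of valuations with finite residue field. It contains the valuations of rank two. Each of these is given by a prime divisor on a regular model of $F$ over $\mathbb Z$ and a finite place of its function field.

The orderings $P$ of $F$ form a profinite space, and each has a centre among the real points of $C$. The real closure at $P$ is $F_P$. A cohomology class has *zero signature* if it vanishes over all real closures.

### 2.2 Norm groups

Let $X$ be an $F$-variety and $L/F$ a finite extension. We denote by $N_X(L)$ the subgroup of $L^*$ generated by the squares and by the norms from finite extensions $L'/L$ with $X(L')\ne\emptyset$. We constantly use the inclusion
$$N_{L/F}(N_X(L))\subset N_X(F).$$
We denote by $\Omega_X(L)$ the open and closed set of orderings $P$ of $L$ with $X(L_P)=\emptyset$.

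### 2.3 Involutions and multipliers

We follow [KMRT]. Let $(A,\sigma)$ be a central simple algebra with involution, with centre $Z$ and $Z^\sigma=F$. Let $G_+(A,\sigma)$ be the group of multipliers of proper similitudes. Let $\mathrm{Hyp}(A,\sigma)$ be generated by the norms from finite extensions over which $\sigma$ is hyperbolic. Put $NZ^*=\{\sigma(z)z : z\in Z^*\}$.

Suppose that $n=\deg A$ is even. If $\sigma$ is orthogonal, suppose that $n\ge 6$ and that the discriminant is trivial. Define a $2$-primary class $\alpha\in \mathrm{Br}(F)$ as follows:

- if $\sigma$ is symplectic, $\alpha=\frac n2[A]$;
- if $\sigma$ is unitary, $\alpha$ is the class of the discriminant algebra $D(A,\sigma)$;
- if $\sigma$ is orthogonal, $\alpha$ is the class of a chosen component of the Clifford algebra.

By (9.12 and 10.30, [KMRT]),
$$\alpha_L=0\ \Longrightarrow\ \tfrac n2[A_L]=0. \tag{2.1}$$
A hyperbolic orthogonal involution has trivial discriminant and a split Clifford component (8.31, [KMRT]). A hyperbolic unitary involution on a simple algebra has split discriminant algebra [BMT].

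Let $Y$ be the variety of isotropic right ideals of reduced dimension $n/2$. If $Z\otimes L$ is a field, then $Y(L)\neq\emptyset$ means that $\sigma_L$ is hyperbolic. Otherwise it means that $\mathrm{ind}\,A_L$ divides $n/2$. We call the smooth projective variety
$$X=Y\times SB(\alpha)$$
the *variety attached to $(A,\sigma)$*. By construction, $N_X(F)\subset NZ^*\cdot \mathrm{Hyp}(A,\sigma)$.

## 3. Some known results

**Theorem 3.1** (Theorem 1, [M]). *There is an isomorphism*
$$\mathbf{PSim}_+(A,\sigma)(F)/R\simeq G_+(A,\sigma)/NZ^*\cdot\mathrm{Hyp}(A,\sigma).$$

**Theorem 3.2** (Theorem 0.8 and §1, [K]). *Let $\mathcal C$ be a regular proper model of $F$ over $\mathbb Z$, and $d$ a power of $2$. Residues and sums of local invariants form a complex*
$$H^3(F,\mu_d^{\otimes2})\to\bigoplus_{c}\mathrm{Br}(\kappa(c))[d]\to\bigoplus_{\mathfrak p}\mathbb Z/d,$$
*indexed by the prime divisors $c$ and the closed points $\mathfrak p$ of $\mathcal C$. A class with zero residues and zero signature is zero. If $\kappa(c)$ has positive characteristic, the residue map is injective over the henselization at $c$.*

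Residues commute with unramified extensions. We use two consequences.

**(K1)** A class vanishes over $F_w^h$, for $w$ of rank two, exactly when the corresponding local invariant is zero. A class of zero signature vanishing at all such $w$ is zero.

**(K2)** Only finitely many classes are unramified on a given non-empty open subscheme of $\mathcal C$ (compare [CRR]). Indeed, their residues along the finitely many boundary curves have invariants supported in a fixed finite set. Moreover, a class without residues has constant signature on each real component of $C$.

**Theorem 3.3.** *Let $C'$ be a smooth projective curve over a $p$-adic field $k'$, and let $\beta\in\mathrm{Br}(k'(C'))$.*

1. ([Li]) *If $\beta\in \mathrm{Br}(C')$ vanishes at all closed points, then $\beta=0$.*
2. ([PPS]) *If $d\beta=0$, $p\nmid d$ and $(x)\cup\beta=0$ in $H^3(k'(C'),\mu_d^{\otimes 2})$, then $x$ is a reduced norm of $\beta$.*
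3. ([Me], applied to generalized Severi–Brauer varieties) *Suppose $\mathrm{ind}\,\beta$ divides $m$ over the completion at every rank one valuation that extends the valuation of $k'$ or is trivial on $k'$. Then $\mathrm{ind}\,\beta$ divides $m$.*

**Theorem 3.4** ([Ar] and §3, [OVV]). *Let $L$ be a field of characteristic zero. A class in $H^j(L)$ has zero signature if and only if it is killed by a power of $(-1)$. Such a class is a sum of symbols of zero signature.*

We combine this with the exact sequence, valid when $-1$ is not a square,
$$H^{j-1}(L)\xrightarrow{\cup(-1)}H^j(L)\to H^j(L(\sqrt{-1}))\to H^j(L)\xrightarrow{\cup(-1)}H^{j+1}(L).\tag{3.1}$$
It shows that classes of zero signature vanish in degrees greater than $\mathrm{cd}_2\,L(\sqrt{-1})$.

**Theorem 3.5** ([BP1], [BP2]). *Let $M$ be a field of characteristic zero with $\mathrm{cd}\,M(\sqrt{-1})\le2$. A torsor under a simply connected classical group over $M$ is trivial if it is trivial over all real closures of $M$.*

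## 4. Towers and approximation

We say that a field $M$ has *property* (S) if, for every finite extension $M'/M$, each open and closed set of orderings of $M'$ has the form $\{P: c<_P0\}$ with $c\in M'^*$.

**Lemma 4.1.** *Let $X$ be an $F$-variety and $j\in\{2,3\}$. Assume:*

*(a) for every finite $L/F$ and every symbol $\theta\in H^j(L)$ of zero signature, $L^*$ is generated by $N_X(L)$ and the elements $u$ with $(u)\cup\theta=0$;*

*(b) $X(M)\ne\emptyset$ for every algebraic $M/F$ with property* (S) *and $\mathrm{cd}\,M(\sqrt{-1})\le j-1$.*

*Then $N_X(F)=F^*$. For $j=3$, condition (a) is automatic.*

**Proof.** The last assertion follows from $\mathrm{cd}\,L(\sqrt{-1})=3$.

Call a finite extension $L/F$ *bad* if $N_X(L)\ne L^*$. Suppose $L$ is bad and $L^*$ is generated by $N_X(L)$ and the norms from a family of finite extensions. Then some member of the family is bad. Hence a bad $L$ has bad extensions of the following three kinds.

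1. Any extension of odd degree.
2. A quadratic extension ramified at a given non-empty finite set of closed points. Indeed, $L^*$ is generated by the elements $x$ of odd order at all these points, and $x$ is a norm from $L(\sqrt{-x})$.
3. An extension killing a given symbol $\theta\in H^j(L)$ of zero signature. Indeed, if $\theta\neq0$ and $(u)\cup\theta=0$, the Pfister form of $\theta$ represents $u$. So $u$ is a square or a norm from a quadratic extension killing $\theta$, and (a) applies.

Suppose $F$ is bad. Since $F$ is countable, we can build a tower of bad fields with union $M$ such that:

- every polynomial of odd degree over $M$ has a root;
- every symbol of zero signature in $H^j(M)$ vanishes;
- for each closed point $z$ of $C$, step 2 is applied infinitely often to all the points above $z$.

The absolute Galois group of $M$ is then a pro-$2$ group.

An open and closed set of orderings of a finite extension $M'/M$ is defined by the signs of finitely many elements. On the curve of a large enough finite subextension of $M'/F$, these elements have even order everywhere. Their signs are therefore constant on each real component. By the Stone–Weierstrass theorem, some function on this curve has any prescribed signs on the components. This gives (S).

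By Theorem 3.4, signatures detect $H^j(M)$. By (S), $H^j(M)=(-1)^{j-1}\cup H^1(M)$. Now (3.1) gives $H^j(M(\sqrt{-1}))=0$; if $\sqrt{-1}\in M$ this is immediate. Hence $\mathrm{cd}\,M(\sqrt{-1})\le j-1$. By (b), $X$ has a point over some field of the tower. That field is not bad, a contradiction. ∎

For a non-constant $f\in F$, let $S$ be the integral closure of $\mathbb Z[f]$ in $F$. Then $S\otimes\mathbb Q=\mathcal O(U)$, where $U\subset C$ is the complement of the poles of $f$.

**Lemma 4.2.** *Let $E/F$ be a finite extension. One can choose $f$ with a single pole $H$ so that $E$ embeds over $F$ in $F_H$, and in $F_w^h$ for every valuation $w$ with $w(f)<0$.*

**Proof.** Write $E=F(\varphi)$ with $\varphi$ non-constant, and choose $a\in F$ generating $E$ over $\mathbb Q(\varphi)$. A general rational fibre of $\varphi$ is étale over $\mathbb Q$, is generated by $a$, and avoids the ramification of $E/F$. A point $\gamma$ of this fibre has the same residue field as its image $H\in C$. So $E$ embeds in $F_H$.

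Take a generator of $E/F$ with value $0$ at $\gamma$ and $1$ at the other points above $H$. Its minimal polynomial is congruent to $T(T-1)^{[E:F]-1}$ at $H$. By Hensel's lemma, it suffices to arrange that $w(f)<0$ implies $w(h)>0$, for finitely many functions $h$ vanishing at $H$.

Start with any $f$ whose only pole is $H$. The non-leading coefficients of the characteristic polynomial of $h$ over $\mathbb Q(f)$ have the form $r(1/f)/s(1/f)$, with polynomials $r,s$ satisfying $r(0)=0$ and $s(0)=1$. After multiplying $f$ by a sufficiently divisible integer, $r$ and $s$ have integer coefficients. If $w(f)<0$, all these quotients have positive value, and so does $h$. ∎

Suppose that $E$ splits $\beta\in\mathrm{Br}(F)$, and that $\beta$ extends to $S[1/g]$ for some non-zero $g\in S$. Finite fields have trivial Brauer group. So for $w\in\mathcal V(F)$,
$$\beta_{F_w^h}\ne0\ \Longrightarrow\ S\subset\mathcal O_w\ \text{ and }\ w(g)>0.\tag{4.1}$$

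In the next lemma $f$ is any non-constant function.

**Lemma 4.3.** *Let $B=M_r(B_0)$, $r\geq2$, be a central simple $F$-algebra of $2$-power index, and $\mathcal B$ an $\mathcal O(U)$-order in $B$. Let $W\subset B$ be one of the following varieties:*

*(i) the elements of reduced norm $x$, for a given $x\in F^*$;*

*(ii) the idempotents of reduced rank $m$, where $0<m<\deg B$.*

*Let $\Psi:B\to F^s$ be a polynomial map vanishing on $W$. Let $\Sigma$ be a finite set of closed points of $U$, outside which $\mathcal B$ is Azumaya, $\Psi$ is regular and, in case (i), $x$ is a unit.*

*Suppose that $W(k_v(C))\ne\emptyset$ for all finite places $v$, and that points $a_z\in W(F_z)$ are given for $z\in\Sigma$. Then there is $a\in B$ with $\Psi(a)\in S^s$, integral on $U\setminus\Sigma$ and arbitrarily close to the $a_z$.*

**Proof.** Take a sufficiently small ideal $\mathfrak a\subset\mathcal O(U)$ supported on $\Sigma$. Choose $a_0\in B$, integral outside $\Sigma$ and congruent to each $a_z$ modulo $\mathfrak a\mathcal B_z$. Let $b_1,\dots,b_l$ generate $\mathfrak a\mathcal B$. Then
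$$\psi(t)=\Psi\Big(a_0+\sum t_ib_i\Big)$$
has coefficients in $\mathcal O(U)$.

We claim that $\psi$ has a zero over $\mathcal O(U)\otimes_kk_v$ for every finite $v$. The completion at a closed point of $U_{k_v}$ is a Laurent series field over a $p$-adic field, and $SK_1(B)$ vanishes over it [So]. So the local groups $SL_1(B)$ are generated by elementary matrices. By the Chinese remainder theorem, $SL_1(B)(k_v(C))$ is dense in their restricted product.

The points of $SL_1(B)$ act transitively on those of $W$ over any field. In case (ii), this is because idempotents of equal rank are conjugate and $eBe$ has the same reduced norms as $B$.

At a closed point of $U_{k_v}$ not above $\Sigma$, the reduction of $W$ is smooth and has a point. In case (i) this is the surjectivity of the reduced norm over a $p$-adic field; in case (ii) it follows by specializing the index. So $W$ has an integral local point there. We can therefore move a point of $W(k_v(C))$ into $a_0+\mathfrak a\mathcal B\otimes k_v$. This proves the claim.

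Choose an integer $N$ such that $\psi$ has coefficients in $S[1/N]$. Choose $t\in S[1/N]^l$ congruent to a zero of $\psi$ modulo $p^e(S\otimes\mathbb Z_p)$, for each $p\mid N$ and $e$ large. Then $\psi(t)$ is integral at these primes too, so $\psi(t)\in S^s$. ∎

## 5. Reduction of the index

In this section $Z/F$ is an étale algebra of degree at most $2$, $\beta\in\mathrm{Br}(Z)$ is $2$-primary, and $m$ is a power of $2$. Let $V$ be a Weil restriction of a generalized Severi–Brauer variety such that $V(L)\ne\emptyset$ exactly when $\mathrm{ind}\,\beta$ divides $m$ over each factor of $Z\otimes L$.

**Proposition 5.1.** *Suppose $V$ has points over $k_v(C)$ for all finite $v$, over all the $F_z$, and over all real closures of $F$. Then $N_V(F)=F^*$.*

**Proof.** We apply Lemma 4.1 with $j=2$. If $\mathrm{cd}\,M(\sqrt{-1})\le1$, then $\beta$ has index at most $2$ over $Z\otimes M$, and vanishes there if it has zero signature. This gives (b).

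The hypotheses pass to finite extensions, so it suffices to prove (a) over $F$. Let $\theta\in H^2(F)$ have zero signature, and let $x\in F^*$. Choose $S$ by Lemma 4.2 for a splitting field of $\theta$. Multiplying by a square, we may assume $x\in S$. Choose a non-zero $g\in8xS$ such that $\theta$ extends to $S[1/g]$.

Let $S_Z$ be the integral closure of $S$ in $Z$. Represent $\beta$ by a matrix algebra $B$ of large degree $n$. Lemma 4.3(ii), applied over each factor of $Z$, gives $e\in B$ whose reduced characteristic polynomial lies in
$$T^{n-m}(T-1)^m+gS_Z[T].$$
This coprime factorization modulo $g$ lifts to the henselization along $g$, and henselization commutes with finite base change. So it lifts to $S_Z\otimes_SS_1$ for some étale $S$-algebra $S_1$ with $S_1/g=S/g$. It yields an idempotent of reduced rank $m$. Hence $V$ has a point over each factor of $L=S_1\otimes_SF$.

Let $S'$ be the integral closure of $S$ in $L$. By Zariski's main theorem, $\mathrm{Spec}\,S_1$ is open in $\mathrm{Spec}\,S'$. Therefore $S'/g^2=S/g^2\times S''$ for some ring $S''$. Choose $y\in S'$ mapping to $(x,1)$.

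Let $w\in\mathcal V(F)$ satisfy $S\subset\mathcal O_w$ and $w(g)>0$; such $w$ exist since $2\mid g$. Extend $w$ to $\overline F$. Since $S_1$ is étale, exactly one $F$-homomorphism $\tau:L\to\overline F$ has its centre on the factor $S/g^2$. For this $\tau$ we have $\tau(y)\equiv x$, and for all others $\tau(y)\equiv1$, modulo $g^2$. Thus $y$ is invertible, and
$$u=N_{L/F}(y)/x\in1+g\mathcal O_w .$$
Since $8\mid g$, the element $u$ is a square in $F_w^h$. At all other $w\in\mathcal V(F)$ the class $\theta$ vanishes, by (4.1). So $(u)\cup\theta=0$ by (K1). As $xu\in N_V(F)$, this proves (a). ∎

For the rest of the section we assume
$$m\beta=0,\qquad\text{and}\qquad \mathrm{cor}_{Z/F}\,\beta=0\ \text{ if }[Z:F]=2.\tag{5.1}$$
Recall that a class of order $2$ with trivial corestriction is the restriction of a class of order $2$. By Merkurjev's theorem, it is the restriction of a sum of quaternion classes.

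**Lemma 5.2.** *Let $\xi$ be a real valuation of $F$ with residue characteristic $p>0$, and $K$ the completion. Then $K^*$ is generated by the norms from finite extensions over which $V$ has a point. If $\xi$ has rational rank $2$, then $V(K)\ne\emptyset$.*

**Proof.** Let $\Gamma$ be the value group and $\kappa$ the residue field. By Abhyankar's inequality there are three cases. Each is stable under finite extension.

**Case 1: $\Gamma$ has rational rank $2$.** We show that Albert forms over $K$ are isotropic. Classes of order $2$ then have index $2$ over all finite extensions of $K$. By induction, index equals exponent for $2$-primary classes, so $V(K)\neq\emptyset$.

Blowing up a regular model repeatedly at the centre of $\xi$ gives regular local rings $O$ with union $\mathcal O_\xi$. Any finitely many elements of $F^*$ eventually become units times monomials in regular parameters $s,t$. Then $\Gamma=\mathbb Z\xi(s)\oplus\mathbb Z\xi(t)$, and $\kappa$ is the finite residue field of $O$. The non-zero elements of $O$ have values in $\Gamma_+=\mathbb N\xi(s)+\mathbb N\xi(t)$.

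Let $q$ be a quadratic form over $F$ that is anisotropic over $K$, with polar form $b$. Then $\nu=\frac12\xi\circ q$ is an ultrametric norm, written additively, and $\xi(b(y,y'))\ge\nu(y)+\nu(y')$. We claim that the associated graded space has dimension $\dim q$ over the graded field of $K$.

Suppose $e_1,\dots,e_r$ have independent leading terms and $e_0$ is outside their span. Choose $O$ so that each $q(e_i)$ is a unit times a monomial and all $b(e_i,e_j)^2/q(e_i)q(e_j)$ lie in $O$. Let $\Lambda$ be the set of vectors
$$y=e_0+\sum_{i\geq1} c_ie_i\qquad\text{with}\quad c_i^2q(e_i)/q(e_0)\in O.$$
Since $O$ is normal, the admissible $c_i$ form an $O$-module, and $q(y)/q(e_0)\in O$. So $2\nu(y)-2\nu(e_0)\in\Gamma_+$.

Now $\nu$ is bounded above on $\Lambda$, because subspaces over $K$ are closed. Also $\Gamma_+$ has finitely many elements below any bound. Hence $\nu$ attains its maximum at some $y\in\Lambda$.

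Suppose the leading term of $y$ were that of $\sum d_ie_i$, with $\nu(d_ie_i)=\nu(y)$ whenever $d_i\neq0$. We may take these $d_i$ to be units times monomials. Then $y-\sum d_ie_i$ lies in $\Lambda$ and has larger value, which is impossible. The claim follows by induction.

Now let $q$ be an anisotropic Albert form over $K$; by density it is defined over $F$. The graded space has four classes of homogeneous components, indexed by $\frac12\Gamma/\Gamma$. Each component carries an anisotropic form over $\kappa$, so has dimension at most $2$. Since $\dim q=6$, some component has dimension $2$. It lifts to a subform $aq_0$ of $q$, where $q_0$ is the norm form of the unramified quadratic extension.

The form $q_0$ represents all units. So the $4$-dimensional complement of $aq_0$ involves only the other three classes, and contains a subform $a'q_0$. The remaining binary form has trivial discriminant, hence is isotropic. This is a contradiction.

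**Case 2: $\xi$ is discrete and $\kappa$ is a global field.** Unramified classes have index equal to exponent. If $p$ is odd and $\pi$ is any uniformizer, then $\beta$ becomes unramified over $K((-\pi)^{1/2m})$, and $\pi$ is a norm from this field. Uniformizers generate $K^*$, so we may assume $p=2$. Note that $[\kappa:\kappa^2]=2$.

Let $u$ be a unit with non-square residue. The union of the fields $K((-u)^{1/2^i})$ is henselian and discretely valued, with perfect residue field. Over its finite extensions, every $2$-primary Brauer class has the form $(\chi,\pi)$ with $\chi$ unramified, so index equals exponent. Hence $V$ has a point at a finite level, and $u$ is a norm of the required kind. Such $u$ generate the units.

It remains to obtain one uniformizer. It suffices to make $\beta$ unramified by a totally ramified extension of $K$.

First consider a quaternion division algebra over $K$. If its ramification index is $2$, a uniformizer of the algebra generates a totally ramified splitting field. Otherwise its residue algebra has dimension $4$, and all its elements have degree at most $2$. It is not commutative, since finite extensions of $\kappa$ are simple. So the algebra is unramified.

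Now use induction on the exponent. We may assume that $2\beta$ is unramified. If $Z\otimes K$ is a totally ramified quadratic extension, replace $K$ by it. Consider the group of unramified $2$-primary classes over $Z\otimes K$, with trivial corestriction when $[Z:F]=2$. This group is divisible:

- If $Z=F$ or $Z\otimes K$ is split, it is the $2$-primary part of $\mathrm{Br}(\kappa)$.
- If $Z\otimes K$ is an unramified field, it is a sum of copies of $\mathbb Q_2/\mathbb Z_2$, indexed by the split places of $\kappa$.
- If the residue field is $\kappa^{1/2}$, it is zero. Indeed, $\mathrm{Br}(\kappa)\to\mathrm{Br}(\kappa^{1/2})$ is onto with kernel $\mathrm{Br}(\kappa)[2]$, and $\mathrm{cor}\circ\mathrm{res}=2$.

Subtracting an element of this group, we may assume $2\beta=0$. Then $\beta$ comes from a sum of quaternion classes over $K$, which we treat one at a time.

**Case 3: $\Gamma$ has rational rank $1$ and $\kappa$ is algebraic over $\mathbb F_p$.** We show that every $\theta\in H^3(F)$ vanishes over $F_\xi^h$. Applied to all finite extensions, this gives $H^3=0$ for all finite extensions of $K$. Every element is then a norm from a splitting field of any given quaternion algebra. The lemma follows by induction on the exponent of $\beta$.

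Choose a regular proper model, and a strict normal crossings divisor $D$ containing the fibre over $p$ and the ramification of $\theta$. Since $\Gamma$ has rational rank $1$, Euclid's algorithm shows that, after blowing up, the centre $\mathfrak p$ of $\xi$ lies on only one component of $D$.

By Theorem 3.2, the residue along that component has zero invariant at $\mathfrak p$. If we blow up $\mathfrak p$, the residue along the exceptional curve has at most one non-zero invariant, so it is zero. The same argument applies to all infinitely near points, and to points outside $D$. By (K1), $\theta$ vanishes at every rank two valuation centred at $\mathfrak p$ or outside $D$.

Let $\mathcal T$ be the set of valuations centred on $D\setminus\{\mathfrak p\}$. It is compact in the constructible topology, and its members are independent of $\xi$. By F. K. Schmidt's theorem, the henselization of $F_\xi^h$ at a valuation above $\mathcal T$ is algebraically closed. Vanishing over the henselization is an open condition. By compactness, there is a finite non-real extension $L\subset F_\xi^h$ of $F$ such that $\theta_L$ vanishes at all valuations above $\mathcal T$. By (K1), $\theta_L=0$. ∎

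**Theorem 5.3.** *Under assumption (5.1), $N_V(F)=F^*$.*

**Proof.** We may assume $m\ge2$. The group $F^*$ is generated by the elements $x$ with a simple zero at every point of $C$ below the ramification of $\beta$. Passing to $F((-x)^{1/2m})$, we may assume that $\beta$ is unramified on the normalization $C_Z$ of $C$ in $Z$. Then $V$ has points over all $F_z$ and over all real closures.

In the Berkovich curve $(C_Z\otimes_{\mathbb Q}\mathbb Q_p)^{an}$, the points where $\mathrm{ind}\,\beta\nmid m$ form a closed set, because generalized Severi–Brauer schemes are smooth. This set contains no closed point of the algebraic curve. It is empty for almost all $p$, since $\beta$ then extends to a proper model over $\mathbb Z_p$.

Let $\mathfrak B$ be the union of the images of these sets in the curves $(C\otimes_{\mathbb Q}\mathbb Q_p)^{an}$. It is a compact set of absolute values of $F$. By Lemma 5.2, they all have rational rank $1$.

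*Claim. The space $\mathfrak B$ is totally disconnected, and the indicator function of any open and closed subset is a uniform limit of elements of $F$.*

The subsets whose indicators are such limits form a Boolean algebra of open and closed sets. It suffices to show that they separate points. Points over different primes are separated by integers. So let $\xi\ne\xi'$ lie over the same prime $p$, and work over $p$.

Choose $h\in F^*$ with $|h(\xi)|<|h(\xi')|$. The set of values of $|h|$ on $\mathfrak B$ is compact and contained in $p^{\mathbb Q}$, hence nowhere dense. So some $h_1=h^ap^b$ satisfies $|h_1|\ne1$ on $\mathfrak B$ and $|h_1(\xi)|<1<|h_1(\xi')|$. The functions $1/(1+h_1^i)$ converge uniformly to an indicator separating $\xi$ and $\xi'$. This proves the claim.

Fix $x\in F^*$. Call an étale algebra $E/F$ *good at $\xi$* if $V$ has points over all completions of $E$ above $\xi$. This condition is open in $\xi$, because finite maps of Berkovich curves are closed.

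Let $\xi\in\mathfrak B$. By Lemma 5.2, $x$ is a norm from an étale algebra over the completion, over whose factors $V$ has points. We may replace this algebra by a power of itself, so we may assume its degree is even. A general element of norm $x$ generates it. Approximate the middle coefficients of its characteristic polynomial by elements of $F$. By Krasner's lemma, $x$ is a norm from an étale $F$-algebra that is good at $\xi$.

By compactness, there is a finite partition $\mathfrak B=\coprod\mathfrak B_i$ into open and closed sets, and étale algebras $E_i$, good on $\mathfrak B_i$, from which $x$ is a norm. Taking powers again, we may write $E_i=F[T]/(Q_i)$, with the $Q_i$ monic of a common even degree and $Q_i(0)=x$.

Choose $e_i\in F$ close to the indicator of $\mathfrak B_i$, with $\sum e_i=1$. By Krasner's lemma,
$$E=F[T]\Big/\Big(\sum e_iQ_i\Big)$$
is étale and good on all of $\mathfrak B$, and $x$ is the norm of $T$. (If $\mathfrak B$ is empty, take $E=F$.) By Theorem 3.3(3), each factor of $E$ satisfies the hypotheses of Proposition 5.1. Hence $x\in N_V(F)$. ∎

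## 6. Norms from hyperbolic extensions

In this section $(A,\sigma)$, $\alpha$ and $X$ are as in §2.3.

**Lemma 6.1.** *Let $M/F$ be algebraic, with property* (S) *and $\mathrm{cd}\,M(\sqrt{-1})\le2$. Suppose that $\alpha_M=0$, that $\mathrm{ind}\,A_M$ divides $n/2$, and that $X$ has points over all real closures of $M$. Then $X(M)\ne\emptyset$.*

**Proof.** We may assume that $Z\otimes M$ is a field. Then $A_M$ has a hyperbolic involution $\sigma_0$ of the same type as $\sigma$, and $\sigma=\mathrm{Int}(a)\circ\sigma_0$ with $\sigma_0(a)=a$. The element $a$ defines a torsor $\zeta$ under the isometry group of $\sigma_0$. This torsor is trivial over all real closures, and we must show that it is trivial. In the symplectic case this is Theorem 3.5.

In the unitary case, both discriminant algebras are split. By (10.36, [KMRT]), $\mathrm{Nrd}(a)$ is a norm from $Z\otimes M$. So $\zeta$ lifts to a class $\eta\in H^1(M,\mathbf{SU})$. The lifts of $\zeta$ form one orbit under the norm one elements $t/\bar t$ of $Z\otimes M$, and the same holds over real closures.

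If $Z$ does not split at an ordering $P$, the determinant of the unitary group is surjective, so $\eta_P$ is trivial. If $Z$ splits at $P$, the action of $t/\bar t$ depends only on the sign of $t\bar t$. By (S) for $Z\otimes M$, choose $t$ with $t\bar t<0$ exactly where $\eta_P$ is non-trivial. The modified lift is trivial by Theorem 3.5.

In the orthogonal case, lifts of $\zeta$ to $\mathbf O^+$ are given by matchings of the Clifford components of $\sigma$ and $\sigma_0$. The obstruction to lifting further to $\mathbf{Spin}$ is the difference of the classes of matched components (31.11, [KMRT]). Match two split components. We get a class $\zeta'$ that lifts to $\eta\in H^1(M,\mathbf{Spin})$.

Each $\zeta'_P$ is trivial. If $A_P$ is split, this is because an improper isometry exists. Otherwise, the non-trivial element of the kernel of $H^1(\mathbf O^+)\to H^1(\mathbf O)$ has obstruction $[A_P]\neq 0$. So $\eta_P$ comes from $H^1(M_P,\mu_2)$. By (S) we can modify $\eta$ by an element of $H^1(M,\mu_2)$ to make every $\eta_P$ trivial. Theorem 3.5 applies again. ∎

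**Proposition 6.2.** *Let $L/F$ be finite, and suppose $\alpha$ vanishes over $L_w^h$ for all $w\in\mathcal V(L)$. Then every $y\in L^*$ that is positive on $\Omega_X(L)$ lies in $N_X(L)$.*

**Proof.** Replacing $L$ by $L(\sqrt{-y})$, we may assume $\Omega_X(L)=\emptyset$, and we must prove that $N_X(L)=L^*$. We may also assume $L=F$. Now $\alpha$ has zero signature.

Apply the hypothesis to the rank two valuations through a closed point $z$. The residue of $\alpha$ at $z$ vanishes at all finite places, so it is zero. Then $\alpha(z)$ vanishes at all places, so $\alpha_{F_z}=0$. A closed point of $C_{k_v}$ either lies over such a $z$ or induces a valuation in $\mathcal V(F)$. By Theorem 3.3(1), $\alpha$ vanishes over $k_v(C)$.

By Proposition 5.1 with $m=1$, we may now assume $\alpha=0$. By (2.1), Theorem 5.3 applies to the $2$-primary part of $[A]$, with $m$ the $2$-part of $n/2$. So we may further assume that $\mathrm{ind}\,A$ divides $n/2$. The result follows from Lemma 6.1 and Lemma 4.1 with $j=3$. ∎

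The next lemma replaces Theorem 3.3(2) at the dyadic places.

**Lemma 6.3.** *Let $D$ be a central division algebra over $k_v(C)$, with $v$ finite. For a closed point $z$ of $C_{k_v}$, let $i(z)>0$ generate the group of orders of local reduced norms. Then $\mathrm{Nrd}(D^*)$ has finite index in the group of $x$ such that $i(z)\mid\mathrm{ord}_z(x)$ for all $z$.*

**Proof.** Put $e=\deg D$, and let $\mathcal D$ be an order in $D$ over $C_{k_v}$. Let $\mathcal X\to C_{k_v}$ be a smooth projective compactification of the Severi–Brauer scheme over the Azumaya locus. Norms from splitting fields are reduced norms. So direct image gives a homomorphism
$$CH_0(\mathcal X)\to\mathrm{Div}(C_{k_v})/\mathrm{div}\,\mathrm{Nrd}(D^*).$$
Its image $J$ contains all the classes $i(z)z$. It is generated by these and by finitely many classes supported outside the Azumaya locus.

For a divisor $\Theta=\sum n_zi(z)z$, choose local elements $a_z$ with $\mathrm{ord}_z\mathrm{Nrd}(a_z)=-n_zi(z)$, almost all equal to $1$. The lattices $a_z\mathcal D_z$ form a vector bundle of degree $\deg\mathcal D+e\deg\Theta$. If $\deg\Theta$ exceeds a fixed bound, this bundle has a non-zero section $a$, and $\Theta+\mathrm{div}\,\mathrm{Nrd}(a)\ge0$.

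We can bring any $\Theta$ into a fixed range of degrees by adding a multiple of one divisor $i(z_0)z_0$. It follows that $J$ is generated by the images of closed points of $\mathcal X$ of bounded degree.

The space $\mathrm{Sym}^j\mathcal X(k_v)$ is compact, and its map to $CH_0(\mathcal X)/e$ is locally constant (Lemme 1.8, [W]). Hence $J/e$ is finite. The kernel $J_0$ of $J\to\mathrm{Pic}(C_{k_v})$ is killed by $e$. The kernel of $J_0\to J/e$ is a subquotient of the finite group $\mathrm{Pic}(C_{k_v})[e]$. So $J_0$ is finite. Since $k_v^*/k_v^{*e}$ is finite, the lemma follows. ∎

Let $\mathcal U$ be a regular integral affine scheme of finite type over $\mathbb Z$ with function field $F$. Its unit group and its Picard group are finitely generated. Let $\Delta_X$ be the group of $x\in F^*$ such that, for every prime divisor $c$ of $\mathcal U$, either $\mathrm{ord}_c(x)$ is even or $X$ has a point over the completion $F_c$.

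**Theorem 6.4.** *The group $\Delta_X\cap N_X(F)$ has finite index in $\Delta_X$.*

**Proof.** Shrinking $\mathcal U$ enlarges $\Delta_X$. So we may assume that $2$ is invertible on $\mathcal U$, that $\alpha\in\mathrm{Br}(\mathcal U)$, and that $X$ has a smooth projective model over $\mathcal U$. Put $\Omega=\Omega_X(F)$. Fix a non-real splitting field $E$ of $\alpha$ whose degree $d\ge2$ is a power of $2$.

**Step 1: conditions of finite index.** Let $\Delta'$ be the group of $x$ such that $d\mid\mathrm{ord}_c(x)$ whenever $X(F_c)=\emptyset$. For $x\in\Delta_X$, take the part of $\mathrm{div}(x)$ supported on such $c$, and halve it. If the result is trivial in $\mathrm{Pic}(\mathcal U)/d$, then $x\in F^{*2}\Delta'$. So it suffices to treat $\Delta'$.

The following conditions define a subgroup of finite index in $\Delta'$.

- (a) $(x)\cup\alpha=0$ in $H^3(F,\mu_d^{\otimes2})$.
- (b) $d\mid\mathrm{ord}_z(x)$ at the finitely many points $z$ of $C$ outside $\mathcal U$.
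- (c) $x$ is positive on $\Omega$.
- (d) $x$ is a reduced norm of $\alpha$ over $k_v(C)$ for every finite $v$.

For (a), the class is unramified on $\mathcal U$, and (K2) applies. For (c), $\Omega$ corresponds to a union of connected components of $\mathcal U(\mathbb R)$. On each of these $x$ has only even orders, hence constant sign. For (d), use (a) and Theorem 3.3(2) when $v\nmid 2$, and Lemma 6.3 when $v\mid2$.

We show that every $x\in\Delta'$ satisfying (a)–(d) lies in $N_X(F)$.

**Step 2: closed points.** *For every closed point $z$ of $C$, the element $x$ is a product of norms from extensions of $F_z$ that split $\alpha$ and have no ordering above $\Omega$.*

This is clear if $X(F_z)\ne\emptyset$. Otherwise write $F_z=k(z)((t))$ and $x=bs^d$ with $b\in k(z)^*$. The factor $s^d$ is a norm from $E\otimes F_z$.

Write $\alpha=\alpha_0+(\chi,t)$ with $\alpha_0\in\mathrm{Br}(k(z))[d]$, and let $l/k(z)$ be the cyclic extension defined by $\chi$. Taking the residue in (a) gives $b=N_{l/k(z)}(b')$ for some $b'\in l^*$. Let $\mathcal R$ be the set of real places where $b>0$. By weak approximation for norm one elements, we may take $b'$ positive above $\mathcal R$. Above any other real place, $x$ is negative. There $X$ has points, so $\alpha_0$ vanishes.

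Choose a monic polynomial over $l$ of degree $d$ with constant term $b'$, irreducible at the finite places where $\alpha_0\ne0$, and without real roots above $\mathcal R$. At a finite place such a polynomial exists, because $b'$ is a reduced norm from a local division algebra of degree $d$. The field factors $l'$ defined by this polynomial split $\alpha_0$, and $b'$ is a product of norms from them. By (c), the fields $l'((t))$ have no ordering above $\Omega$. This proves the assertion.

**Step 3: approximation by a reduced norm.** Choose $S$ and $U$ by Lemma 4.2 for $E$. The pole $H$ is non-real, so every element of $\mathcal O(U)$ is bounded on the real points of $C$.

Let $Q\in S[T]$ be the minimal polynomial of an integral generator of $E$. After adding a large integer to the generator, the coefficients of $Q(-T)$ are positive at all orderings. Choose a non-zero $g\in 2\,\mathrm{disc}(Q)S$ such that $\alpha$ extends to $S[1/g]$.

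Let $D$ be the division algebra of class $\alpha$, with an $\mathcal O(U)$-order $\mathcal D$. Let $\Sigma\subset U$ be a finite set outside which $x$ and $g$ are units and $\mathcal D$ is Azumaya. Put $B=M_r(D)$ with $r$ large. Call an element of $B$ *positive at $P$* if its reduced characteristic polynomial has no root $\le0$ in the real closure.

For $z\in\Sigma$, embed the fields of Step 2 as diagonal blocks and add an identity block. This gives $a_z\in B\otimes F_z$ of reduced norm $x$, positive at the orderings above $\Omega$. By (d), Lemma 4.3(i) applies to
$$\Psi(a)=g^{-3}\big(\mathrm{Nrd}(a)/x-1\big).$$
We obtain $a\in B$, integral on $U\setminus\Sigma$, with $\Psi(a)\in S$. Taking $a$ close to the $a_z$, it is positive at the finitely many orderings of $\Omega$ centred on $\Sigma$.

Let $h\in\mathcal O(U)$ be a sum of squares that vanishes to high order on $\Sigma$ and has no other real zero. Then $\Psi(a+\lambda h)$ is a polynomial in $\lambda$ over $\mathcal O(U)$ with constant term in $S$. So it lies in $S$ for all sufficiently divisible integers $\lambda$.

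At each $P\in\Omega$, the element $a+\lambda h$ is positive for large $\lambda$. This condition is open in $P$ and persists as $\lambda$ grows. By compactness, we can replace $a$ by some $a+\lambda h$ and assume that $a$ is positive on all of $\Omega$. Thus
$$\mathrm{Nrd}(a)=ux,\qquad u\in1+g^3S,\qquad u>0\text{ on }\Omega.$$
Note that $u\ne0$, since $g$ is not a unit of $S$.

Let $y_i$ be a root of the $i$-th irreducible factor of the reduced characteristic polynomial of $a$, and $e_i$ its multiplicity. Then
$$ux=\prod N_{F(y_i)/F}(y_i)^{e_i}.$$
The index of $\alpha$ over $F(y_i)$ divides $e_i$. So if $e_i$ is odd, $F(y_i)$ splits $\alpha$, and Proposition 6.2 applies to $y_i$. The other factors are squares. Hence $ux\in N_X(F)$.

**Step 4: the error term.** Put $Q_1=Q+(u-1)Q(0)$. Let $y$ be any root of $Q_1$ and $L=F(y)$. The coefficients of $Q_1(-T)$ are positive on $\Omega$, so $y$ is positive on $\Omega_X(L)$.

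Let $w\in\mathcal V(L)$ satisfy $S\subset\mathcal O_w$ and $w(g)>0$. Then $y$ is integral at $w$, and
$$w(Q(y))\ge3w(g)>2w(\mathrm{disc}\,Q)\ge2w(Q'(y)).$$
The last inequality follows from the first two, since $\mathrm{disc}\,Q$ lies in the ideal $(Q,Q')$ of $S[T]$. By Hensel's lemma, $E$ embeds in $L_w^h$, so $\alpha$ vanishes there. At the other $w\in\mathcal V(L)$ it vanishes by (4.1).

By Proposition 6.2, $y\in N_X(L)$. As $d$ is even, taking norms gives $uQ(0)=Q_1(0)\in N_X(F)$. The same proposition, applied to $E$, gives $Q(0)\in N_X(F)$. So $u\in N_X(F)$, and therefore $x\in N_X(F)$. ∎

**Corollary 6.5.** *Let $\mathcal U_i\to\mathcal U$ be finitely many connected finite étale covers, with function fields $F_i$. Let $X_i$ be either $\mathrm{Spec}\,F_i$ or the variety attached to an algebra with involution over $F_i$.*

*Let $\Delta\subset F^*$ be a subgroup with the following property. If an element of $\Delta$ has odd order at a prime divisor $c$ of $\mathcal U$, then some $\mathcal U_i$ has a prime divisor $c'$ of degree one over $c$ with $X_i(F_{i,c'})\ne\emptyset$.*

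*Then $\Delta$ has finite image modulo $F^{*2}\prod_iN_{F_i/F}(N_{X_i}(F_i))$.*

**Proof.** Fix one pair $(i,c')$ for each such $c$. Lifting $\mathrm{div}(x)$ modulo $2$ in this way defines a homomorphism from $\Delta$ to the finite group $\prod\mathrm{Pic}(\mathcal U_i)/2$.

For $x$ in its kernel, there are $x_i\in\Delta_{X_i}$ such that $x/\prod N_{F_i/F}(x_i)$ has even order everywhere on $\mathcal U$. Elements of even order everywhere form finitely many square classes. Now apply Theorem 6.4 to each $X_i$; for $X_i=\mathrm{Spec}\,F_i$ its conclusion is trivial. ∎

We shall take $\Delta=G_+(A,\sigma)$, where $\sigma$ may now have any discriminant. Choose $\mathcal U$ so that $2$ is invertible, the centres of $A$ and of the Clifford algebra (if any) are étale, and $(A,\sigma)$ extends to an Azumaya algebra with involution.

**Lemma 6.6.** *If a multiplier $x$ has odd order at a prime divisor $c$ of $\mathcal U$, and $Z\otimes F_c$ is a field, then $\sigma$ is hyperbolic over $F_c$.*

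**Proof.** Over $F_c$, the involution is adjoint to a unimodular $\varepsilon$-hermitian form $h$ over an unramified division algebra, and $h\simeq xh$. The first residue of $xh$ is zero. By Springer's theorem for hermitian forms [La], $h$ is hyperbolic. ∎

## 7. Adjoint groups of type ${}^2A_n$

Let $G=\mathbf{PGU}(A,\sigma)$. If $\deg A$ is odd, then $G(F)/R=(1)$ by (§2, [M]).

**Proposition 7.1.** *If $\deg A$ is even, then $G(F)/R$ is finite. It is trivial if $D(A,\sigma)$ is split.*

**Proof.** Suppose a multiplier has odd order at $c$. By Lemma 6.6, either $c$ splits in $Z$ or $X(F_c)\ne\emptyset$. Apply Corollary 6.5 to $X$ over $F$ and to $\mathrm{Spec}\,Z$ over $Z$. Theorem 3.1 then gives finiteness.

Suppose $\alpha=0$, and let $P\in\Omega_X(F)$. By (2.1), $Z$ does not split at $P$. So $\sigma$ has non-zero signature at $P$, and all multipliers are positive there. By Proposition 6.2, they lie in $N_X(F)$. ∎

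## 8. Adjoint groups of type $C_n$

**Proposition 8.1.** *If $G=\mathbf{PGSp}(A,\sigma)$, then $G(F)/R=(1)$.*

**Proof.** For $\deg A\equiv2\pmod 4$ this is in (§2, [M]). Otherwise $\alpha=0$. At an ordering in $\Omega_X(F)$ the involution has non-zero signature, so all multipliers are positive there. Proposition 6.2 and Theorem 3.1 give the result. ∎

## 9. Adjoint groups of type $D_n$

Let $G=\mathbf{PGO}_+(A,\sigma)$, with $\deg A\ge6$ even.

### 9.1 Groups of type ${}^2D_n$

**Proposition 9.1.** *If the discriminant of $\sigma$ is non-trivial, then $G(F)/R$ is finite.*

**Proof.** Let $F_1$ be the centre of the Clifford algebra. Let $X_1$ be attached to $(A,\sigma)_{F_1}$, with $\alpha=[C(A,\sigma)]\in\mathrm{Br}(F_1)$.

If a multiplier has odd order at $c$, then $\sigma$ is hyperbolic over $F_c$. So $c$ splits in $F_1$, and $\alpha$ vanishes at one of the two completions. Thus Corollary 6.5 applies to $X_1$. Since
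$$N_{F_1/F}(N_{X_1}(F_1))\subset F^{*2}\,\mathrm{Hyp}(A,\sigma),$$
Theorem 3.1 gives the result. ∎

### 9.2 Groups of type ${}^1D_n$

**Proposition 9.2.** *If the discriminant of $\sigma$ is trivial, then $G(F)/R$ is finite. It is trivial if a component of the Clifford algebra is split.*

**Proof.** Let $X_1$ and $X_2$ be the varieties given by the two components. If $\sigma$ is hyperbolic over $F_c$, one of them has an $F_c$-point. Finiteness follows from Lemma 6.6, Corollary 6.5 and Theorem 3.1.

Suppose $\alpha=0$ for one component. If $A$ is non-split at an ordering, then $4\mid\deg A$ by (2.1), and $\sigma$ is hyperbolic over the real closure. So at an ordering in $\Omega_X(F)$ the algebra is split and $\sigma$ has non-zero signature. All multipliers are positive there, and Proposition 6.2 applies. ∎

**Proof of Theorems 1.1 and 1.2.** An adjoint group is a product of Weil restrictions of absolutely simple adjoint groups over finite extensions of $F$. R-equivalence is compatible with products and with Weil restriction, so we may assume $G$ is absolutely simple. Groups of types ${}^1A_n$ and $B_n$ are rational. By Weil's classification (§26, [KMRT]), the remaining groups are covered by Propositions 7.1, 8.1, 9.1 and 9.2. These propositions also contain Theorem 1.2. ∎
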